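\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdd}{\partial}

\title[Excess height is unbounded]{Simplifying a triangulated $3$--sphere
can require arbitrarily many extra tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose $\T$ is a one-vertex triangulation of the $3$--sphere with
$n \geq 3$ tetrahedra. Some sequence of $2$--$3$ and $3$--$2$ moves makes
$\T$ smaller, and Burton conjectured that the sequence need never use more
than $n+2$ tetrahedra. We show that this is false, and that it remains
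false when $2$ is replaced by any other constant.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $\T$ is a one-vertex triangulation of $S^3$, and let $|\T|$ be its
number of tetrahedra. A \emph{$2$--$3$ move} replaces two distinct
tetrahedra that share a face by three that surround an edge, and a
\emph{$3$--$2$ move} is its inverse. Matveev \cite{Ma} and Piergallini
\cite{Pi} showed that these moves connect all one-vertex triangulations of
a closed $3$--manifold having at least two tetrahedra. So if
$|\T| \geq 3$, some sequence of moves leads from $\T$ to a smaller
triangulation. The \emph{excess height} $h(\T)$ is the least $k$ for which
there is such a sequence with at most $|\T|+k$ tetrahedra at every stage.

How large can $h(\T)$ be? Normal surface theory gives enormous upper bounds
for problems of this kind (Mijatovi\'c \cite{Mi}), but experiment suggests
something very different. Burton \cite{Bu1, Bu2} checked that
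$h(\T) \leq 2$ whenever $|\T| \leq 9$, and conjectured that this always
holds. Any constant bound would let one recognize $S^3$ by a search that
barely enlarges its input. To our knowledge no lower bound tending to
infinity was known; for recent work on hard examples see \cite{HT}. Our
main result is:

\medskip
\noindent{\bf Theorem \ref{thm:main}.}\ \textsl{For every $k$ there is a
one-vertex triangulation $\T$ of $S^3$ with $h(\T) > k$.}
\medskip

It follows that the theorem of Matveev and Piergallini has no version of
bounded height, even for triangulations of equal size:

\medskip
\noindent{\bf Corollary.}\ \textsl{For every $k$ there are two one-vertex
triangulations of $S^3$, with the same number $n$ of tetrahedra, such that
every sequence of moves between them passes through a triangulation with
more than $n+k$ tetrahedra.}

\begin{proof}
Take $\T$ from the theorem and put $n = |\T|$. Obtain $\T'$ from a
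one-vertex triangulation with two tetrahedra by $n-2$ moves of type
$2$--$3$. Any sequence from $\T$ to $\T'$, followed by one $3$--$2$ move,
makes $\T$ smaller.
\end{proof}

The strategy resembles the one by which Scharlemann and Tomova \cite{ST},
extending Hartshorn \cite{Ha}, compared Heegaard splittings. The Euler
characteristic of a surface bounds a distance in the curve complex. Each
configuration receives a label, and when the distance is large, that bound
controls what one elementary move can do to the label. Here the curve
complex is the Farey graph, the surface lies in the spine dual to the
triangulation, and the label is a pair of two-triangle Heegaard tori between
which the vertex is knotted. We call such a pair a \emph{lock}. Our examples
start from two long layered solid tori, which would cancel each other if
there were no lock between them. We show that a locked triangulation of
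nearly the original size has so many locks that one move cannot destroy
them all.

Two ideas are borrowed. Counting tetrahedra by means of the surface
dual to a $\Z_2$--class is due to Jaco, Rubinstein and Tillmann \cite{JRT}.
With Spreer \cite{JRST} they analyzed the case of equality, and Section
\ref{sec:cuts} can be read as an analysis of near equality. We also use
Matveev's observation \cite{Ma} that cutting along a normal surface does not
increase complexity. For the analogous question about Reidemeister moves,
see \cite{BC} and the theorem of Lunel, de Mesmay and Spreer on split links
\cite{LMS}.

The proof uses compactness, so it gives no rate of growth for $h(\T)$. Like
the conjecture, it concerns one-vertex triangulations. We make no claim
about sequences in which $1$--$4$ moves are allowed.

\section{Preliminaries}

All $3$--manifolds are compact and orientable. Surfaces may be one-sided,
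and triangulations need not be simplicial. The letter $C$ denotes an
absolute constant, not always the same one. For a closed surface $S$, let
$x(S)$ be the sum of $\max(0,-\chi)$ over its components. In a one-vertex
triangulation, $O$ denotes a small ball about the vertex.

Identify the slopes on a torus $\TT$ with $\mathbb{Q} \cup \{\infty\}$.
Write $\Delta$ for intersection number and $d$ for distance in the Farey
graph. The \emph{parity} of a slope is its class in $H_1(\TT;\Z_2)$, and a
slope is \emph{even} if it has the parity of $0$. Two slopes have
$\Delta = 2$ exactly when they are the opposite vertices of two adjacent
Farey triangles. Joining all such pairs makes each parity class into a tree,
whose metric we call $\delta$. For finite slopes
$|\alpha-\beta| \leq \Delta(\alpha,\beta)$. So in the two parity classes
that do not contain $\infty$,
\begin{equation}\label{eq:delta}
2\,\delta(\alpha,\beta) \geq |\alpha-\beta| .
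\end{equation}
In this setting the bound on distance by Euler characteristic is classical.

\begin{prop}[Bredon--Wood \cite{BW}; see also \cite{Ru}]\label{prop:BW}
Suppose $\alpha$ and $\beta$ have the same parity. If a connected surface
$S$ in a solid torus with meridian $\alpha$ is bounded by one curve of slope
$\beta$, then $\delta(\alpha,\beta) \leq 1-\chi(S)$. If $S$ is a closed
surface, nonzero in $\Z_2$--homology, in the union of two solid tori with
meridians $\alpha$ and $\beta$, then $\delta(\alpha,\beta) \leq x(S)+2$.
\end{prop}

\begin{prop}[{Matveev \cite[Theorem 2.2.4]{Ma}}]\label{prop:Mat}
Suppose $E$ is irreducible, $\bdd E$ is an incompressible torus, and $E$
contains no essential annulus. If $E$ has an almost simple spine with $n$
true vertices, then it has a special spine with at most $n$. Dually, it has
an ideal triangulation with at most $n$ tetrahedra.
\end{prop}

We use two standard constructions. The first is layering \cite{JR}. The
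edges of a two-triangle torus form a Farey triangle, its \emph{marking}, and
layering a tetrahedron changes the marking to an adjacent one. So if a
marking is $s$ steps from a triangle containing $\alpha$, it bounds a
layered solid torus with meridian $\alpha$ and at most $s+C$ tetrahedra. The
meridian of the one-tetrahedron solid torus meets its boundary edges $1$,
$2$ and $3$ times. To \emph{cap off} a two-triangle torus \emph{along} an
edge is to attach this solid torus so that the meridian meets that edge
twice.

The second is Matveev's arch construction \cite{Ma}. At the cost of $C$
tetrahedra it merges two vertices that are joined by an edge. A neighborhood
of the new vertex is a neighborhood of that edge.

\begin{defin}
A \emph{cut} in a one-vertex triangulation is an embedded separating torus
made of two faces, both of which join the same two tetrahedra.
\end{defin}

Distinct cuts have no common face, and each lies on one side of the other.
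So any family of cuts can be pushed apart to give disjoint tori, each
meeting $O$ in one disk. We do this without further comment.

Call a solid torus in a solid torus $U$ \emph{concentric} if its complement
is a collar of $\bdd U$. The proof of the following lemma is deferred to the
appendix.

\begin{lemma}\label{lem:fill}
Suppose $W$ is a connected $3$--manifold bounded by tori, $F$ is one of
them, and $\tau$ is a slope on $F$. Let $U_1, U_2, \ldots$ be obtained by
Dehn filling a fixed set of the other tori.
\begin{enumerate}
\item Suppose each $U_j$ is $\TT \times I$, and $\tau'$ is a slope on the
other unfilled torus. Then $d(\tau,\tau')$, measured in $U_j$, is bounded.
\item Suppose each $U_j$ is the union along a torus of a finite-volume
hyperbolic manifold and a copy of $(\text{pair of pants}) \times S^1$ that
contains $F$. Then the distance from $\tau$ to the fiber is bounded.
\item Suppose each $U_j$ is a solid torus, with meridian $\mu_j$. Suppose
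each filled torus has a fixed slope that meets the filling slope once
whenever the filling solid torus is concentric. Then $d(\tau,\mu_j)$ is
bounded.
\item Suppose each $U_j$ is a solid torus, with meridian $\mu_j$. Suppose
that, in coordinates on $F$ that may depend on $j$, $\mu_j$ is an integer,
$\tau$ is finite and $|\mu_j-\tau| \to \infty$. Then along a subsequence one
of the filling solid tori is concentric and has pairwise distinct filling
slopes.
\end{enumerate}
\end{lemma}

\section{Nearly minimal triangulations and their cuts}\label{sec:cuts}

In this section $\T$ is a one-vertex triangulation of a closed manifold, or
an ideal triangulation of a manifold bounded by a torus. Let $X$ be the
exterior of the vertex and $P \subset X$ the dual spine, and assume
$H_2(P;\Z_2) = \Z_2$. The nonzero cycle is a connected closed surface
$S \subset P$. A $2$--cell of $P$, or its dual edge, is \emph{odd} if the
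cell lies in $S$, and \emph{even} otherwise. There are three kinds of vertex
in $P$:
\begin{itemize}
\item a \emph{crossing}, where two even cells are attached to opposite sides
of $S$ along arcs that cross;
\item a \emph{triple point}, where three even cells meet along an edge that
leaves $S$;
\item an \emph{interior vertex}, which is not on $S$.
\end{itemize}

An even cell is a \emph{figure eight} if its whole boundary lies on $S$ and
crosses itself exactly once. The double point divides the boundary into two
\emph{lobes}. Each lobe is a one-sided simple closed curve in $S$, since the
cell returns to the double point on the other side of $S$. A lobe is
\emph{short} if it contains exactly one vertex of $P$ besides the double
point. A tetrahedron is \emph{regular} if the four edges at its dual vertex
belong to two short lobes.

From here through Section \ref{sec:locks}, \emph{bounded} means bounded in
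terms of $K$ alone.

\begin{lemma}\label{lem:count}
Fix a set of at most two even edges. Suppose $x(S') \geq \nu$ for every
closed surface $S' \subset X$ that misses these edges and is homologous to
$S$ mod $2$. Then $|\T| \geq 2\nu - C$. If $|\T| \leq 2\nu+K$, then the
number of irregular tetrahedra is bounded.
\end{lemma}

\begin{proof}
When $X$ is cut along $S$, the even cells form a properly embedded
polyhedron. Call its components \emph{clusters}. For a cluster $Q$, let
$t(Q)$ count its triple points, $o(Q)$ its interior vertices, and $\ell(Q)$
the crossings at which both even cells belong to $Q$. The remaining
crossings are the edges of a graph $\Gamma$ whose vertices are the clusters.
Every edge of $P$ has an even cell along it, and the even cells along one
edge lie in one cluster, so $\Gamma$ is connected. Let $\gamma$ be its first
Betti number.

Since $S$ is the only $2$--cycle, $\chi(Q) \leq 1$. Hence
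\[ u(Q) = \ell(Q)+o(Q)+2-2\chi(Q) \geq 0 . \]
Let $z$ be the number of clusters with $u=0$, and put
$y = \gamma+\sum_{u(Q) \geq 1}(u(Q)-1)$. The boundary of $Q$ consists of
circles and trivalent graphs, and has Euler characteristic $-t(Q)/2$. So
$g = \chi(P)-\chi(S)$ is equal to $\sum_Q(\chi(Q)+t(Q)/2)$. Counting the
vertices of $P$ now gives
\begin{equation}\label{eq:count}
|\T|-2g = y-z-1 .
\end{equation}

Next we find compressions of $S$. The frontier of a regular neighborhood of
$Q$ has Euler characteristic $2\chi(Q)+t(Q)/2$. It is a proper part of a
surface parallel to $\bdd X$, so it has no closed component. For each
crossing counted by $\ell(Q)$, discard the one or two frontier components
that run along one of its strands. If $\ell(Q)=0$, discard any one
component. Call the disk components that remain \emph{usable}. Their
boundaries are disjoint simple closed curves in $S$, and their number is at
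least
\begin{equation}\label{eq:usable}
2\chi(Q)+t(Q)/2-\max(2\ell(Q),1) .
\end{equation}

Suppose that pairwise nonadjacent clusters have $D$ usable disks in all. At
most four of these meet the fixed edges. Compress $S$ along the others. The
resulting surface has connected complement, because a frontier component of
each cluster was discarded. Its components are therefore independent in
$H_2(X;\Z_2)$, so it is connected, and $\nu \leq g-2D+C$. With
\eqref{eq:count} this gives
\begin{equation}\label{eq:main}
y-z+4D \leq \kappa, \qquad \text{where } \kappa = |\T|-2\nu+C .
\end{equation}

\medskip
{\bf Claim 1.}\ $\kappa \geq 0$, $z \leq 4\kappa$ and $y \leq 5\kappa$.

Taking $D=0$ gives $y \leq z+\kappa$. By \eqref{eq:usable}, each cluster
with $u=0$ has a usable disk. Deleting at most $\gamma$ vertices makes
$\Gamma$ a forest, so we can also take $D \geq (z-\gamma)/2 \geq (z-y)/2$,
which gives $z \leq y+\kappa$. Adding the two inequalities shows
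$\kappa \geq 0$.

If $z>\kappa$, the clusters with $u=0$ span a subgraph with at most
$z+\gamma \leq 3z$ edges. By Tur\'an's theorem at least $z/7$ of them are
pairwise nonadjacent. Then \eqref{eq:main} gives $y \leq 3z/7+\kappa$, so
$z \leq 7\kappa/2$. This proves the claim and the first statement of the
lemma.

\medskip
Now assume $|\T| \leq 2\nu+K$, so that $\kappa$ is bounded.

\medskip
{\bf Claim 2.}\ Boundedly many clusters are not figure eights, and the sum
of $\ell+o+t+|\chi|$ over these is bounded.

The vertices of $\Gamma$ can be divided into $\gamma+2$ sets of pairwise
nonadjacent vertices. So by \eqref{eq:main} the total number of usable disks
is bounded. By Claim 1 there are boundedly many clusters with $u \neq 1$,
and $\ell$, $o$ and $\chi$ are bounded for each. Then \eqref{eq:usable}
bounds $t$ as well. A cluster with $u=1$ has $\chi=1$ and $\ell+o=1$, so it
has at least $t/2$ usable disks. Hence the sum of $t$ over these clusters is
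bounded. Finally, a cluster with $u=1$ and $t=0$ has no interior vertex,
since the $1$--skeleton of $P$ is connected. It is therefore a figure eight.

\medskip
Let $r$ be the number of figure eights. By Claims 1 and 2, both
$\dim H_1(S;\Z_2)$ and the number of edges of $\Gamma$ are $r+O(1)$. Form a
graph whose vertices are the $2r$ lobes and whose edges are the crossings
between lobes of different cells. Delete at most $\gamma$ lobes to make it a
forest $\Lambda$. If $j$ edges of $\Gamma$ fail to be edges of $\Lambda$,
then $\Lambda$ has $r+j+O(1)$ components. A component with $s$ vertices
contains $\lceil s/2 \rceil$ pairwise nonadjacent ones. Nonadjacent lobes
can be perturbed to be disjoint, and disjoint one-sided curves are
independent in $H_1(S;\Z_2)$. So, summing over the components,
\[ \textstyle \sum \lceil s/2 \rceil \leq r+O(1), \qquad
\sum s = 2r+O(1), \qquad \sum 1 = r+j+O(1). \]
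The first two relations bound the number of components with $s=1$. The first
and third bound $j$ and the total size of the components with $s \geq 3$.
Thus all but boundedly many lobes come in pairs that cross each other once
and cross nothing else. These account for all but boundedly many
tetrahedra.
\end{proof}

For the rest of the section, suppose that $\T$ triangulates a closed
manifold $M$, that its number of irregular tetrahedra is bounded, and that
it has a cut $F$ bounding solid tori on both sides.

The regular tetrahedra form boundedly many chains, in which consecutive
tetrahedra share two faces. Along a chain, double points of figure eights
alternate with crossings of two different cells. Let $D, A, D'$ be
consecutive tetrahedra, with $D$ and $D'$ dual to double points. The two
faces shared by $A$ and $D$ form a quadrilateral, whose sides are the four
odd edges of $A$. In $D$ these faces have an odd edge in common, so two
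sides of the quadrilateral are identified. They are opposite sides, because
the lobe through $A$ and $D$ is one-sided. Likewise $D'$ identifies a pair
of opposite odd edges of $A$. If the two pairs are different, call $D,A,D'$
a \emph{turn}.

\begin{lemma}\label{lem:turn}
At a turn, the faces shared by $D$ and $A$ form a cut that does not lie in a
ball.
\end{lemma}

\begin{proof}
Both pairs of opposite sides are identified, so the two faces form a
$\Z_2$--cycle. It lies in a solid torus bounded by $F$, so it separates.

Suppose the two pairs were the same edge of $\T$. A small loop around that
edge would cross the quadrilateral four times, and so be divided into four
arcs lying alternately on its two sides. One arc runs through $D$ and joins
the first pair. Another, on the other side, runs through $A, D', A$ and
joins the second pair. But two arcs on different sides have a common
endpoint, a contradiction. So the quadrilateral closes up to an embedded
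separating surface, which must be a torus. An odd edge of it meets $S$ once,
so the torus does not lie in a ball.
\end{proof}

Where there is no turn, the same pair is identified on both sides of $A$.
Then each quadrilateral is a two-triangle annulus, all these annuli have the
same boundary, and the tetrahedra are layered alternately on the two
spanning edges. Call such a sequence a \emph{run}. Each tetrahedron of a run
performs one Dehn twist of the annulus. So changing the length of a run is
surgery on the core of the annulus, along a slope that meets the framing
from the annulus once.

Let $\F$ consist of the cuts at the turns, together with $F$ and possibly
one further cut parallel to $F$. These divide $M$ into \emph{pieces}. Each
piece consists of boundedly many runs and boundedly many other tetrahedra.
Call a member of $\F$ \emph{level} if it is parallel to $F$. Slopes on level
cuts are identified by the parallelism. The level cuts divide $M$ into
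\emph{gaps}, of which two are solid tori and the rest are products.

\begin{lemma}\label{lem:gap}
Each non-level member of $\F$ bounds a solid torus in its gap. Each gap is a
Dehn filling of one of boundedly many manifolds with marked boundary, and
each filling solid torus is either bounded by a non-level cut or is a
neighborhood of the core of a run. Moreover,
\begin{itemize}
\item the markings at the two ends of a product gap are at bounded Farey
distance, and
\item the marking of a solid torus gap is at bounded Farey distance from the
meridian.
\end{itemize}
\end{lemma}

\begin{proof}
A non-level cut is compressible in its gap and does not lie in a ball, so it
bounds a solid torus there. Hence a gap is one piece with solid tori
attached. Drill out the core of each run of length at least ten in that
piece. The result does not depend on the lengths of those runs, so there are
boundedly many possibilities for it. The last two statements follow from
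parts (1) and (3) of Lemma \ref{lem:fill}. Part (3) applies because a solid
torus bounded by a non-level cut is not concentric.
\end{proof}

\begin{cor}\label{cor:solid}
Suppose a cut in any one-vertex triangulation bounds a solid torus $Z$ with
meridian $\alpha$, where $\alpha$ does not have the parity of $\infty$. Let
$\beta$ be the slope in the marking with the parity of $\alpha$. Then $Z$
has at least $|\alpha-\beta|-C$ tetrahedra. If it has at most
$|\alpha-\beta|+K$, then Lemma \ref{lem:gap} applies to $Z$ capped off along
$\beta$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:BW}, Lemma \ref{lem:count} applies to the capped
manifold with $\nu = \delta(\alpha,\beta)-3$. Now use \eqref{eq:delta}.
\end{proof}

\section{Locked triangulations}\label{sec:locks}

Define vectors by $v_0=(0,1)$, $v_1=(-2,1)$ and $v_{i+1}=2v_i+v_{i-1}$. Their
slopes $0,-2,-\frac43,-\frac{10}{7},\ldots$ are even and form a geodesic for
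$\delta$. They converge to $-\sqrt2$, so their Farey distance from $\infty$
tends to infinity. Fix integers $N, m \geq 2$ and let $\rho$ be the slope of
$v_N$. A path in the even tree from $\rho$ to a slope greater than $1$ must
cross the Farey edge from $1$ to $\infty$, and so must pass through $0$.
Therefore
\begin{equation}\label{eq:rho}
\delta(\rho,\alpha) \geq N+\alpha/2 \qquad \text{for every even } \alpha>1 .
\end{equation}

Let $B=\TT\times[0,1]$ and let $J$ be a neighborhood of a curve of slope
$\rho$ in $\TT\times\{\frac12\}$. Let $V \subset J$ be a neighborhood of a
Whitehead curve, so that $V$ is null-homotopic in $J$ and $J-V$ is
hyperbolic. For a finite slope $\alpha>1$ put
\[ M(\alpha)=Z_1\cup B\cup Z_2 , \]
where $Z_1$ and $Z_2$ are solid tori with meridians $2m$ and $\alpha$,
attached at $\TT\times\{0\}$ and $\TT\times\{1\}$. In particular
$M(2m+1)=S^3$. The manifold $M(\alpha)-J$ is Seifert fibered over the disk,
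with the cores of $Z_1$ and $Z_2$ as exceptional fibers. So
$E=M(\alpha)-V$ satisfies the hypotheses of Proposition \ref{prop:Mat}.

\begin{defin}
An arc $Y\subset B$ joining the two ends of $B$ is \emph{caught} if $Y\cap V$
is a single arc that meets every meridian disk of $V$ at least twice. A
\emph{lock} in a one-vertex triangulation of $M(\alpha)$ is a pair of cuts
$F_1,F_2$ such that, after a homeomorphism to the model above,
\begin{itemize}
\item $F_1=\TT\times\{0\}$ and $F_2=\TT\times\{1\}$,
\item $O\cap B$ is a regular neighborhood of a caught arc, and
\item all slopes in the two markings are negative.
\end{itemize}
\end{defin}

Caught arcs exist. By Myers \cite{My}, $V$ contains an arc whose exterior is
$\bdd$--irreducible and anannular, and we join its ends to $\bdd B$.

For the rest of the section, $\alpha$ is even and $\T$ is a triangulation of
$M(\alpha)$ with a lock $F_1,F_2$. Both $M(\alpha)$ and $E$ have
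$H_2(\,\cdot\,;\Z_2)=\Z_2$. The nonzero class meets a curve on a level torus
evenly exactly when its slope is even. Let $e_i$ be the even edge of $F_i$.

\begin{lemma}\label{lem:incomp}
The twice-punctured torus $\bdd V-O$ is incompressible in $B-O$ and in
$M(\alpha)-(O\cup e_1\cup e_2)$. The cuts $F_1$ and $F_2$ have no common
edge. Only the assertion involving $e_1$ and $e_2$ uses that the markings
are negative.
\end{lemma}

\begin{proof}
A compressing disk in $V$ is not a meridian, since $Y$ is caught. So it
would cut off a ball containing $Y\cap V$, and then some meridian would miss
$Y$. A compressing disk outside $V$ would cut off a ball from $E$, since $E$
is irreducible and $\bdd$--irreducible. This ball would contain one of the
components of $Y-V$. In $B$ that is impossible, because those components
reach $\bdd B$.

If the cuts had a common edge, $Y$ would lie in a spanning annulus of $B$.
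Then $B-O$ would be the product of a once-punctured torus and an interval.
In such a product, an incompressible surface whose boundary curves are
meridians of $Y$ is a level surface or an annulus (cf \cite{Wa}), and
$\bdd V - O$ is neither.

Finally, a disk outside $V$ that misses $O \cup e_1\cup e_2$ would cut off a
ball containing one of the loops $e_i$. But $e_i$ has negative slope, so it
is nontrivial in $\pi_1(Z_i)$, and this group injects into $\pi_1(E)$.
\end{proof}

\begin{lemma}\label{lem:norm}
If $S'$ is a closed surface in $M(\alpha)$ that misses $O\cup e_1\cup e_2$
and is nonzero in $\Z_2$--homology, then $x(S')\geq \nu$, where
$\nu=2N+m+\alpha/2-2$. The same holds for closed surfaces in $E$ that are
nonzero in $\Z_2$--homology.
\end{lemma}

\begin{proof}
Compress $S'$ until all curves of $S'\cap\bdd V$ are essential in
$\bdd V-O$. By Lemma \ref{lem:incomp} they are then essential in $S'$, so
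they cut it into parts with $\chi\leq0$. Since $V$ is null-homotopic, an
even number of the curves are essential in $\bdd V$. Replace $S'\cap V$ by
disks and annuli parallel into $\bdd V$. This gives a surface in $E$, in the
same class, without increasing $x$.

Do the same with the incompressible torus $\bdd J$. The number of curves is
again even, because $\rho$ is even. We obtain a surface in $M(\alpha)-J$.
The incompressible annulus $(\TT\times\{\frac12\})-J$ divides this manifold
into solid tori with meridians $2m$ and $\alpha$. After further
compressions, the surface meets the annulus in curves of slope $\rho$. There
is an odd number of them, since the class is nonzero on the Heegaard torus.
On each side, join all but one of the curves in pairs by annuli. Proposition
\ref{prop:BW} gives
\[ x(S')\geq(\delta(\rho,2m)-1)+(\delta(\rho,\alpha)-1), \]
and \eqref{eq:rho} finishes the proof.
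\end{proof}

Assume from now on that
\begin{equation}\label{eq:size}
|\T|\leq 4N+2m+\alpha+K .
\end{equation}
By Lemmas \ref{lem:count} and \ref{lem:norm}, Section \ref{sec:cuts} applies
to $\T$. Take $\F$ to contain $F_1$ and $F_2$.

\begin{lemma}\label{lem:move}
$V$ can be isotoped in $B$ to a position that misses all level cuts and in
which $Y$ is still caught.
\end{lemma}

\begin{proof}
Each level cut in $B$ meets $Y$ once. Since $V$ is null-homotopic, each
curve in which such a cut meets $\bdd V$ bounds a disk in the cut. Let $D$
be an innermost one. It meets $Y$ at most once, so it is not a meridian of
$V$. Hence $\bdd D$ bounds a disk $D'\subset\bdd V$, and $D\cup D'$ bounds a
ball on one side of $\bdd V$. By parity and Lemma \ref{lem:incomp}, $D$ and
$D'$ meet $Y$ equally often. Push $\bdd V$ across the ball. This reduces the
number of curves of intersection.

The push either leaves $Y\cap V$ alone, or adds or removes at one of its
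ends a ball containing one arc. That does not affect whether some meridian
disk meets $Y$ at most once. Indeed, the boundary of such a disk can be
moved off the ball. Its outermost subdisks bounded by curves in the
separating once-punctured disk can then be replaced by subdisks of the
latter. By parity this adds no points of $Y$.
\end{proof}

So $V$ lies in a product gap $U$, between level cuts $F'$ and $F''$. An
incompressible torus in $B-V$ that separates the ends of $B$ is parallel to
one of them. Hence the region between any two level cuts on opposite sides
of $V$ is again a copy of $(B,V)$, with the same slopes, and its arc is
caught. In particular this is true of $U$.

\begin{lemma}\label{lem:lockgap}
The markings of $F'$ and $F''$ are at bounded Farey distance from $\rho$.
\end{lemma}

\begin{proof}
Let $G_0$ be the frontier in $U$ of a neighborhood of $V\cup O$. It is a
twice-holed torus, incompressible in the irreducible manifold $U-O$. Its
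boundary is one vertex-linking circle in each of $F'$ and $F''$, and these
cuts have no common edge. Isotope $G_0$ in $U-O$, rel boundary, to have
least weight. The usual argument makes it normal, unless it provides a disk
between $G_0$ and the middle segment of an edge of $F'$ or $F''$. There is
no such disk, since these edges are nonzero in $H_1(U)$ and $V$ is
null-homotopic. Add the vertex-linking triangles outside $U$. The result is
a normal torus $G$, which bounds a solid torus containing the vertex on one
side and a copy of $E$ on the other.

\medskip
{\bf Claim 1.}\ For any such normal torus, all but boundedly many tetrahedra
are \emph{intact}, that is, they contain no quadrilateral of $G$ and their
central region lies in $E$.

The triangulation divides $E$ into cells. The dual polyhedron is a simple
spine of $E$, whose true vertices correspond to the intact tetrahedra
(cf \cite[Section 4.2]{Ma}). By Proposition \ref{prop:Mat} and Lemmas
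\ref{lem:count} and \ref{lem:norm}, there are at least $2\nu-C$ of them. The
claim follows from \eqref{eq:size}.

\medskip
Forget the boundedly many non-level cuts whose turn contains a
quadrilateral. The piece $R$ adjacent to $F'$ and $F''$ grows, but it still
consists of boundedly many runs and other tetrahedra. Its other boundary
components $H_i$ bound solid tori $Z^i\subset U$.

\medskip
{\bf Claim 2.}\ We may assume that $G\cap Z^i$ consists of copies of the
vertex-linking disk.

Let $D,A,D'$ be the turn at $H_i$. These tetrahedra contain only triangles,
and the identifications made by $D$ and $D'$ force the four corners of $A$
to contain equally many. So $G\cap H_i$ consists of vertex-linking circles.
These bound disks in $U-O$, hence in $G_0$. The complement of those disks in
$G_0$ is connected and contains $\bdd G_0$, so it lies in $R$. Cap it off
with vertex-linking disks in the $Z^i$. The new surface is normal. It
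differs from $G_0$ only in disks, so it is isotopic to $G_0$ in the
irreducible manifold $U-O$. This proves the claim, and Claim 1 applies to
the new torus.

\medskip
Subdivide the runs of $R$ at the tetrahedra that are not intact. In each
resulting run $G$ consists of layers parallel to the vertex link, so it
misses the core. The central part of $Z^i$ lies in $E$, because it is not
null-homologous mod $2$ (Lemma \ref{lem:turn}). Let $W$ be $E\cap U$ with
the cores of the $Z^i$ and of the runs of length at least ten drilled out.
Then $U-V \cong E \cap U$ is a Dehn filling of $W$.

There are boundedly many possibilities for $W$, with its markings at $F'$
and $F''$. To see this, shorten the runs, which does not change $W$. Then
$W$ is made of boundedly many standard blocks, together with the regions
between parallel normal disks. Those regions form $I$--bundles, whose
vertical boundary is glued to the blocks along boundedly many rectangles.
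The horizontal boundary of each bundle is a subsurface of the torus $G$ with
boundedly many boundary curves. So the number of bundles, their types, and
their gluings are all bounded. Lemma \ref{lem:fill}(2) now gives the result.
\end{proof}

Call a lock \emph{redundant} if there are two sets of seven cuts, all
parallel to $F_1$ and with negative markings, such that each cut of the
first set forms a lock with each cut of the second.

\begin{prop}\label{prop:even}
Given $K$, the following holds for all large $N$, all $m$ and all even
$\alpha>1$. Every lock in a triangulation of $M(\alpha)$ that satisfies
\eqref{eq:size} is redundant.
\end{prop}

\begin{proof}
List the level cuts on one side of $V$, starting from $U$. By Lemmas
\ref{lem:lockgap} and \ref{lem:gap}, the sequence made of $\rho$, then their
markings, then the meridian on that side, moves by steps of at most some
$L=L(K)$ in the Farey graph. It starts in the interval $(-2,-1)$ and ends
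outside it. A path in the Farey graph can leave that interval only through a
neighbor of $\infty$. So if $d(\rho,\infty)>10L+10$, there are at least
seven cuts in the list, and the first seven have all their slopes in
$(-2,-1)$. By the remark after Lemma \ref{lem:move}, any two of these on
opposite sides of $V$ form a lock.
\end{proof}

\section{How locks survive a move}

The $3$--sphere has no $\Z_2$--homology, so Proposition \ref{prop:even} does
not apply to it directly. We change the parity of one meridian, far from the
lock. This is the purpose of the parameter $m$.

\begin{lemma}\label{lem:sphere}
Given $k$, suppose $N$ is large, and $m$ is large in terms of $N$. Then
every lock in a triangulation $\T$ of $S^3=M(2m+1)$ with
$|\T|\leq 4N+4m+k$ is redundant.
\end{lemma}

\begin{proof}
Choose $N$ by Proposition \ref{prop:even} with $K=k+C$. By Corollary
\ref{cor:solid}, $Z_1$ has at least $2m-C$ tetrahedra, so $Z_2$ has at most
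$2m+4N+k+C$. By the same corollary Lemma \ref{lem:gap} applies to $Z_2$,
with bounds that depend on $N$ and $k$ but not on $m$. Let $F^*$ be the
innermost level cut of $Z_2$, possibly $F_2$ itself, and let $U^*$ be the
solid torus gap that it bounds. Let $\beta$ be the slope in its marking with
the parity of $2m+1$.

\medskip
{\bf Case 1.}\ $\beta\geq5$.

Remove $U^*$ and cap off $F^*$ along its edge of even slope. This gives a
triangulation $\widehat\T$ of $M(\alpha)$, where $\alpha$ is even and
$\alpha\geq\beta-3$. The pair $F_1,F_2$ is still a lock. By Corollary
\ref{cor:solid}, $U^*$ had at least $2m-\beta-C$ tetrahedra, so
\[ |\widehat\T|\leq4N+2m+\alpha+k+C . \]
Proposition \ref{prop:even} gives fourteen cuts in $\widehat\T$. None is
$F^*$, because their slopes are negative, and the cap lies beyond all of
them. So the locks they form are also locks in $\T$.

\medskip
{\bf Case 2.}\ $\beta<5$.

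If $m$ is large, $U^*$ contains a run, as long as we wish, whose core is a
core of $Z_2$. Otherwise take a sequence of counterexamples with
$m\to\infty$. Along a subsequence the gaps $U^*$ are fillings of one marked
manifold. By Lemma \ref{lem:fill}(4), some filling solid torus is concentric
and has pairwise distinct slopes. It is not bounded by a non-level cut, so
it comes from a run, and the length of that run tends to infinity.

Split $\T$ along the annulus in the middle of such a run. Insert a
triangulated solid torus, without interior vertices, that performs $0$-- or
$1$--surgery on the core with respect to the annulus. By the arch
construction, two fixed triangulations suffice for this. The two surgery
slopes and $2m+1$ form a Farey triangle, so one of the surgery slopes is
even. Choose that one and call it $\alpha$. Then $\alpha\geq2m$, and we have
a locked triangulation $\widehat\T$ of $M(\alpha)$ with
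$|\widehat\T|\leq4N+2m+\alpha+k+C$.

Again Proposition \ref{prop:even} gives fourteen cuts. Suppose one of them,
$H$, lies beyond $F_2$. Its slopes are negative, so by Corollary
\ref{cor:solid} at least $2m-C$ tetrahedra lie beyond $H$. Hence at most
$4N+k+C$ lie between $F_2$ and $H$. These form a connected set, and a run can
be entered only at its ends. So if the run is long enough, the inserted
solid torus lies beyond $H$ and away from it. Thus the locks formed by the
fourteen cuts are also locks in $\T$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
For every $k$ there is a one-vertex triangulation $\T$ of $S^3$ with
$h(\T)>k$.
\end{thm}

\begin{proof}
We first build a locked triangulation of $M(2m+1)$. Put
$w_i=(v_{i+1}-v_i)/2$. The triples
\[ \{w_{i-1},w_i,v_i\},\qquad \{w_i,v_i,w_{i+1}\},\qquad
\{w_i,w_{i+1},v_{i+1}\} \]
are consecutive Farey triangles. So some triangle containing $\rho$ is at
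most $2N+2m+C$ steps from $\{2m,2m+1,\infty\}$. Triangulate $B$ so that both
ends have that marking and a caught arc is an edge path joining the two
boundary vertices. Up to a homeomorphism of $\TT$, one triangulation serves
for all $N$. Attach layered solid tori with meridians $2m$ and $2m+1$. Then
merge all the vertices by arches, along a maximal tree that contains the
arc. The result is a one-vertex triangulation $\T_0$ of $S^3$ with
\[ |\T_0|\leq4N+4m+C . \]
In each layered solid torus, the faces between the two outermost tetrahedra
form a cut. For large $N$ these two cuts form a lock.

Choose $N$ and $m$ by Lemma \ref{lem:sphere}, with $k+C$ in place of $k$.
Let $\mathcal{C}$ be the set of triangulations that can be reached from
$\T_0$ without ever exceeding $|\T_0|+k$ tetrahedra. We claim that every
member of $\mathcal{C}$ has a lock. Indeed, if a member has a lock, then the
lock is redundant. A move removes at most three tetrahedra, and each
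tetrahedron has a face in at most two cuts. So in each set of seven cuts,
there is one whose two tetrahedra are untouched. The move changes neither
these tori nor the ball $O$, so they form a lock in the new triangulation.

Let $\T$ be a member of $\mathcal{C}$ with the fewest tetrahedra. By
Corollary \ref{cor:solid}, $|\T|\geq2m-C\geq3$. Any sequence of moves that
makes $\T$ smaller must leave $\mathcal{C}$. It therefore passes through a
triangulation with more than $|\T_0|+k\geq|\T|+k$ tetrahedra.
\end{proof}

\section{Appendix: A lemma on sequences of Dehn fillings}

We prove Lemma \ref{lem:fill}. It is enough to prove each conclusion along a
subsequence of any given sequence, so we pass to subsequences freely. In
every case $U_j$ is irreducible. We first simplify the description of $U_j$
as a filling of $W$, always using the first of the following steps that
applies.
\begin{itemize}
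\item If the slope on some filled torus is constant along a subsequence,
make that solid torus part of $W$.
\item If $W$ contains an essential sphere, the sphere bounds a ball in
$U_j$. Replace that side of it in $W$ by a ball.
\item If a Seifert piece of the JSJ decomposition of $W$ misses $\bdd U_j$,
and becomes a solid torus when its own fillings are made, remove it from $W$.
Regard it as a single filling solid torus, and call this \emph{composite}.
The solid tori with which it was filled are its \emph{parts}.
\end{itemize}
The first two steps lower the number of filled tori. The third does not
raise that number and lowers the number of JSJ pieces. So the process stops.

At that point the slopes on each filled torus are pairwise distinct. For
large $j$, each hyperbolic piece of $W$ stays hyperbolic after filling
\cite{Th}, and the fibration of each Seifert piece extends over its
fillings. No filled piece is a solid torus unless it is all of $U_j$. Hence
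the JSJ tori of $W$ are incompressible in $U_j$.

\medskip
{\bf Proof of (1) and (2).}\ In (1) each piece becomes $\TT\times I$, so it
is Seifert. Its fiber is a fixed slope on each of its two remaining boundary
tori, and the product structure identifies these two slopes. The fibers of
consecutive pieces are at a fixed distance, so $d(\tau,\tau')$ is bounded.

In (2), start at $F$ and pass in the same way through the pieces that become
products. Every incompressible torus in $U_j$ is parallel to the boundary or
to the gluing torus. So the next filled piece contains the pair of pants
times $S^1$. It is Seifert or hyperbolic, so it equals that product. Its
fibration is unique, and the fiber is therefore a fixed slope of the piece.

\medskip
{\bf Proof of (3) and (4).}\ If no filled torus remains, then $\mu_j$ is
constant. In that case (3) is clear and the hypothesis of (4) fails.
Otherwise $W$ is Seifert, and we regard $U_j$ itself as composite.

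Consider a concentric composite solid torus, with fiber $f$. It has at most
one exceptional fiber. So either one of its parts is concentric, or
$\Delta(f,\mu_j)$ is one of the finitely many multiplicities of the fixed
Seifert piece. In the first case the collar carries $f$ to the fiber on the
boundary of that part, which is a fixed slope there. Descend through
concentric parts in this way. After a fixed number of steps, each of bounded
length in the Farey graph, we reach either a slope that meets $\mu_j$
boundedly often or one of the original filling solid tori. With the
hypothesis on the latter, this proves (3).

For (4), use the given coordinates on the boundary of every concentric solid
torus. Call such a solid torus \emph{twisted} if some fixed slope $\tau'$ on
its boundary is finite and has $|\mu_j-\tau'|\to\infty$. By hypothesis $U_j$
is twisted. We show that a twisted composite solid torus has a twisted part.

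If $f$ is finite, then $|f-\tau'|\leq\Delta(f,\tau')$ is bounded. So
$|\mu_j-f|\to\infty$, and hence $\Delta(f,\mu_j)\to\infty$. Some part is
therefore concentric, and it is twisted because of $f$.

If $f=\infty$, then $\Delta(f,\mu_j)=1$. So there is no exceptional fiber,
and every part is concentric. Choose a part, and on its boundary a fixed
slope $\tau''$ that meets $f$ once. The meridians of the part are pairwise
distinct and all meet $f$ once. So
$|\mu_j-\tau''|=\Delta(\mu_j,\tau'')\to\infty$, and the part is twisted.

Descending, we arrive at one of the original filling solid tori. It is
concentric and its slopes are pairwise distinct. \qed

\end{document}
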